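\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}

\title{\textbf{Hyperspaces of Graphs in Euclidean Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-fold hyperspace $C_n(X)$ of a continuum $X$ consists of the nonempty closed subsets of $X$ with at most $n$ components. We prove that, for every finite connected graph $G$ and every $n$, the space $C_n(G)$ embeds in the Euclidean space of its own dimension. This determines, for all $n$ and $N$, the locally connected continua $X$ for which $C_n(X)$ embeds in $\R^N$. For $n=1$, the answer was known for $N\le 5$.

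The embedding is explicit. It is given by Fourier coefficients of a measure carried by the cut locus of a closed set. It also places every Whitney level in a sphere of one dimension less.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{continuum} is a compact connected metric space with more than one point. For a continuum $X$, the \emph{$n$-fold hyperspace}
\[
 C_n(X)=\{A\subset X \mid A \text{ is nonempty, closed, and has at most $n$ components}\}
\]
is a compact space under the Hausdorff metric. The space $C(X)=C_1(X)$ is the hyperspace of subcontinua.

Kelley \cite{Kelley} proved that, for a locally connected continuum $X$, the space $C(X)$ is finite dimensional if and only if $X$ is a finite graph. For a finite connected graph $G$, Duda \cite{Duda} described $C(G)$ as a polyhedron and computed its dimension. Mart\'{\i}nez-de-la-Vega \cite{MV} extended the computation to all $n$. The dimension of $C_n(G)$ is
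\begin{equation}\label{eq:D}
 D_n(G)=2n+\sum_{\deg v\ge 3}(\deg v-2).
\end{equation}

\subsection{Models of Hyperspaces}

This paper is concerned with the following problem. For $n=1$ it goes back at least to Nadler's book \cite{Nadler}. Illanes' survey \cite{IllanesModels} gives an account of the problem and of the models recalled below.

\begin{problem}\label{problem}
For which locally connected continua $X$ does $C_n(X)$ embed in $\R^N$?
\end{problem}

Answers are known when the dimension is small.

\begin{example}
The hyperspaces of subcontinua of an arc and of a circle are disks. Those of the simple triod and of the noose, which is a circle with an arc attached at one end, embed in $\R^3$. No other locally connected continuum has $C(X)$ embeddable in $\R^3$. The cases of $\R^4$ and $\R^5$ were settled by Mart\'{\i}nez-de-la-Vega and Ordo\~nez \cite{MVO}.
\end{example}

\begin{example}
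Schori showed that $C_2([0,1])$ is a $4$-cell; see \cite{IllanesUnique}. Illanes \cite{IllanesCircle} showed that $C_2(S^1)$ is the cone over a solid torus. Both spaces embed in $\R^4$.
\end{example}

These results rest on models made for individual graphs. For an arbitrary graph, the Menger--N\"obeling theorem gives an embedding in dimension $2D_n(G)+1$. One might expect to need more than $D_n(G)$ dimensions, since $C_n(G)$ is rarely a manifold and $G$ need not be planar. Indeed, for the closely related space of nonempty subsets of an arc with at most four points, Borsuk and Ulam \cite{BU} found that there is no embedding in $\R^4$, although that space is $4$-dimensional.

\subsection{Statements of Results}

Our first result says that $C_n(G)$ never needs an extra dimension.

\begin{theorem}[Theorem \ref{thm:embedding}]
For every finite connected graph $G$ and every $n\ge1$, the hyperspace $C_n(G)$ embeds in $\R^{D_n(G)}$.
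\end{theorem}

This gives a complete solution of Problem \ref{problem}.

\begin{corollary}[Corollary \ref{cor:peano}]
For a locally connected continuum $X$, the space $C_n(X)$ embeds in $\R^N$ if and only if $X$ is a finite graph with $D_n(X)\le N$.
\end{corollary}

Our embedding is compatible with inclusions: two sets whose images lie on the same ray from the origin are nested. This has a consequence for Whitney levels, of which a finite graph has only finitely many topological types for each Whitney map on $C(G)$ \cite{IllanesBlocks}.

\begin{theorem}[Theorem \ref{thm:levels}]
Let $\omega:C_n(G)\to\R$ be continuous and strictly increasing with respect to inclusion. Every level $\omega^{-1}(t)$ embeds in the sphere $S^{D_n(G)-1}$, and in $\R^{D_n(G)-1}$ unless $G$ is a circle. The dimension cannot be lowered when $t<\omega(G)$ is sufficiently close to $\omega(G)$.
\end{theorem}

The idea is to record a closed set $A$ by the points at which the distance to $A$ has a peak. Their number is at most $r=n+b_1(G)-1$. By a classical theorem of Carath\'eodory \cite{Caratheodory}, a positive measure on a circle with at most $r$ atoms is determined by $2r$ real numbers. Together with one number for each leaf of $G$, these are exactly $D_n(G)$ coordinates.

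The difficulty is that the peaks move on $G$ and not on a circle. We cut $G$ into arcs and choose the masses so that the measure stays continuous when peaks run into vertices. Since there is no coordinate to spare, this has to be done without creating an extra atom and without losing information.

\subsection{Organization}

\begin{itemize}
\item In \S\ref{sec:graphs}, we study distance functions on a graph, count their peaks, and cut the graph into arcs.
\item The measure attached to a closed set is defined in \S\ref{sec:definition}. Its continuity is proved in \S\ref{sec:continuity}. The main step, a comparison principle, is proved in \S\ref{sec:comparison}.
\item The results stated above are deduced in \S\ref{sec:embeddings}.
\item Appendix \ref{sec:moments} contains a proof of the form of Carath\'eodory's theorem that we use.
\end{itemize}

\section{Distance Functions on Graphs}\label{sec:graphs}

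\subsection{Conventions}

Throughout, $G$ is a finite connected graph with at least one edge, and $n\ge 1$ is fixed. Subdivision changes neither $C_n(G)$ nor $D_n(G)$, so we assume that $G$ has no loops and no multiple edges. Every edge has length $1$, and $d$ is the path metric. If $e$ is an edge at a vertex $v$ and $0\le t\le1$, the point of $e$ at distance $t$ from $v$ is denoted by $v+te$.

Let $V$ be the set of vertices and $L\subset V$ the set of \emph{leaves}, that is, of vertices of degree one. Put
\[
 b=b_1(G),\qquad \ell=|L|,\qquad r=n+b-1 .
\]
Since $\sum_{v\in V}(\deg v-2)=2b-2$, formula \eqref{eq:D} becomes
\begin{equation}\label{eq:count}
 D_n(G)=2r+\ell .
\end{equation}

\subsection{Peaks}

For $A\in C_n(G)$, let $f_A(x)=d(x,A)$. This function is $1$-Lipschitz. The Hausdorff distance between $A$ and $B$ is $\max|f_A-f_B|$, and
\[
 f_A\le f_B\iff B\subset A.
\]
If $e$ is an edge from $v$ to $w$, then $f_A(v+te)$ is the minimum of $f_A(v)+t$, of $f_A(w)+1-t$, and of the distance in $e$ from $v+te$ to $A\cap e$. The last term is omitted if $A\cap e$ is empty. As $A\cap e$ has finitely many components, $f_A$ is piecewise linear, with slopes $\pm1$ outside $A$.

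Thus each direction at a point $x\notin A$ is either \emph{ascending} or \emph{descending} for $f_A$. At least one is descending, namely the initial direction of a shortest path from $x$ to $A$.

\begin{definition}
The \emph{cut locus} $S(A)$ is the set of points of $G\setminus A$ with at least two descending directions. A point of $S(A)\setminus V$ is called an \emph{edge peak} of $A$.
\end{definition}

The cut locus is finite because $f_A$ is piecewise linear. The following description of $f_A$ will be used repeatedly.

\begin{lemma}\label{lem:tent}
Let $J$ be a closed segment of an edge, disjoint from $A$, and parametrized by arc length as $[0,h]$. Put
\[
 s=\tfrac12\bigl(f_A(h)-f_A(0)+h\bigr)\in[0,h].
\]
Then $f_A$ has slope $1$ on $[0,s]$ and slope $-1$ on $[s,h]$. In particular, the interior of $J$ contains an edge peak of $A$ if and only if $0<s<h$, and in that case $s$ is the only one.
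\end{lemma}

\begin{proof}
Every interior point of $J$ has a descending direction, so the slope never changes from $-1$ to $1$. Hence $f_A$ has the stated form for some $s\in[0,h]$, and $f_A(h)=f_A(0)+s-(h-s)$.
\end{proof}

The size of the cut locus is controlled by the Euler characteristic.

\begin{lemma}\label{lem:count}
For every $A\in C_n(G)$, we have $|S(A)|\le r$.
\end{lemma}

\begin{proof}
For each $x\in S(A)$, remove from $G$ a short open segment that starts at $x$ in one of its descending directions. Choose the segments so short that their closures are pairwise disjoint, miss $A$, and contain no point of $V\cup S(A)$ other than the starting point. The remaining space $G'$ is a finite graph containing $A$, and
\[
 \chi(G')=1-b+|S(A)|.
\]

Every point of $G'\setminus A$ still has a descending direction within $G'$. Indeed, a point of $S(A)$ has lost only one of its descending directions, the lower end of a removed segment has lost an ascending direction, and the other points have lost none. Following descending directions, we can therefore join every point of $G'$ to $A$ within $G'$. So $G'$ has at most $n$ components, and $\chi(G')\le n$.
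\end{proof}

\subsection{Threadings}

We transfer the points of $G$ to the unit circle $S^1\subset\C$ by a map that is continuous along one chosen passage through each vertex.

\begin{definition}
A \emph{threading} of $G$ consists of
\begin{itemize}
\item two distinct edges $e_v^1,e_v^2$ at each vertex $v\in V\setminus L$, and
\item an injective map $j:G\setminus L\to S^1$,
\end{itemize}
such that $j$ is continuous on each open edge, and its restriction to the open arc
\[
 \{v+te_v^i\mid 0\le t<1,\ i=1,2\}
\]
is continuous for each $v\in V\setminus L$.
\end{definition}

\begin{lemma}\label{lem:threading}
Every $G$ has a threading. If $G$ is not a circle, it has one for which $j$ is not surjective.
\end{lemma}

\begin{proof}
If $G$ is a circle, let $j$ be a homeomorphism. Otherwise, cut $G$ at each vertex $v$ of degree at least three, replacing $v$ by $\deg v$ separate end points. The resulting graph has no vertex of degree greater than two. It contains no cycle, since such a cycle would be all of $G$. Hence it is a disjoint union of arcs.

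Now go through the vertices of degree at least three, one at a time. The copies of such a vertex $v$ are at least three end points of the current arcs, so two of them lie on different arcs. Glue these two together, and let $e_v^1,e_v^2$ be the corresponding edges. We still have a disjoint union of arcs. At a vertex of degree two, take its two edges.

Embed the final union of arcs in $S^1$. Its image is a proper subset. A point of $G\setminus L$ at which no cut was made has a unique copy in this union, and for a cut vertex we take the glued copy. This defines $j$.
\end{proof}

We fix a threading as in Lemma \ref{lem:threading} for the rest of the paper.

\section{The Peak Measure}

\subsection{Definition}\label{sec:definition}

The main part of our measure is
\[
 \varepsilon_A=\sum_{p\text{ an edge peak of }A} f_A(p)\,d(p,V)\,\delta_p ,
\]
where $\delta_p$ is the unit mass at $p$. The factor $d(p,V)$ makes an atom fade out as it approaches a vertex, where $j$ may be discontinuous. However, $\varepsilon_A$ does not record enough.

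\begin{example}
Let $G$ be a simple triod with center $v$, and let $n=3$, so that $r=2$. Let $A$ be obtained by removing an open neighborhood of $v$ whose three legs have lengths $t_1,t_2,t_3<1$, and put $t=\min_i t_i$. The $i$-th edge contains an edge peak exactly when $t_i>t$, and this peak is at distance $(t_i-t)/2$ from $v$.

If $t_1=t_2=t_3$, then $\varepsilon_A=0$, and the value of $t$ is lost. We cannot repair this by always placing an atom at $v$, since for distinct $t_i$ there would then be three atoms. Instead, we place mass at $v$ only when $v$ belongs to the cut locus, and hand this mass over to the nearby peaks as they leave $v$.
\end{example}

Let $m$ be the number of edges of $G$. For $v\in V\setminus L$ and $i=1,2$, define
\begin{align*}
 \rho_v(A)&=\frac{f_A(v)}{2m},\\
 s_v^i(A)&=\tfrac12\Bigl(f_A\bigl(v+\rho_v(A)e_v^i\bigr)-f_A(v)+\rho_v(A)\Bigr),\\
 p_v^i(A)&=v+s_v^i(A)\,e_v^i .
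\end{align*}
The diameter of $G$ is at most $m$, so $0\le s_v^i(A)\le\rho_v(A)\le\frac12$. All these quantities depend continuously on $A$.

Suppose $v\notin A$. Then $0<\rho_v(A)<f_A(v)$, so Lemma \ref{lem:tent} applies to the segment from $v$ to $v+\rho_v(A)e_v^i$. It gives the following facts.
\begin{enumerate}
\item[(T1)] The function $f_A$ increases with slope $1$ from $v$ to $p_v^i(A)$. We have $s_v^i(A)=0$ if and only if the direction of $e_v^i$ at $v$ is descending.
\item[(T2)] For $0<t<\rho_v(A)$, the point $v+te_v^i$ is an edge peak of $A$ if and only if $t=s_v^i(A)$.
\end{enumerate}

\begin{definition}
For $v\in V\setminus L$, write $\rho$, $s^i$, $p^i$ for $\rho_v(A)$, $s_v^i(A)$, $p_v^i(A)$, and put $\kappa=\max\{\rho-s^1-s^2,\,0\}$. Define
\[
 \nu_{v,A}=
 \begin{cases}
 \kappa\,\dfrac{s^1\delta_{p^1}+s^2\delta_{p^2}}{s^1+s^2}, & s^1+s^2>0,\\[2ex]
 \kappa\,\delta_v, & s^1=s^2=0 .
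 \end{cases}
\]
The \emph{peak measure} of $A$ is the positive measure
\[
 \mu_A=\varepsilon_A+\sum_{v\in V\setminus L}\nu_{v,A}
\]
on $G\setminus L$.
\end{definition}

The terms $\nu_{v,A}$ create no atoms outside the cut locus.

\begin{lemma}\label{lem:support}
The support of $\mu_A$ is contained in $S(A)$, and hence has at most $r$ points. A point of $G\setminus V$ belongs to the support if and only if it is an edge peak of $A$.
\end{lemma}

\begin{proof}
The support of $\varepsilon_A$ is the set of edge peaks. Suppose $\nu_{v,A}\ne0$. Then $\kappa>0$, so $v\notin A$ and $s^1,s^2<\rho$. If $s^1+s^2>0$, then $\nu_{v,A}$ is carried by those $p^i$ for which $s^i>0$, and these are edge peaks by (T2). If $s^1=s^2=0$, then it is carried by $v$, which has two descending directions by (T1). The bound on the number of points is Lemma \ref{lem:count}.
\end{proof}

\subsection{Continuity}\label{sec:continuity}

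\begin{proposition}\label{prop:continuity}
For every continuous function $\varphi:S^1\to\C$, the integral $\int\varphi\circ j\,d\mu_A$ depends continuously on $A\in C_n(G)$.
\end{proposition}

\begin{proof}
Consider first a term $\nu_{v,A}$. Its total mass $\kappa$ is continuous in $A$. The points $p^1,p^2$ vary continuously in the open arc through $v$ on which $\varphi\circ j$ is continuous. This proves continuity at every $A$ with $s^1+s^2>0$. If $s^1=s^2=0$ at $A$, then for nearby sets the whole mass lies near $v$ in that arc, so we have continuity at $A$ as well.

It remains to treat $\varepsilon_A$. Let $A_k\to A$, so that $f_{A_k}\to f_A$ uniformly. It suffices to show that every subsequence has a further subsequence along which the integrals converge to the right value. By Lemma \ref{lem:count} and compactness, we may therefore assume that the edge peaks of $A_k$ are $q_k^1,\dots,q_k^a$, with $a$ independent of $k$, and that $q_k^\alpha\to q^\alpha$ in $G$ for each $\alpha$.

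If $q^\alpha\in V\cup A$, then the mass $f_{A_k}(q_k^\alpha)\,d(q_k^\alpha,V)$ tends to zero. Since $\varphi$ is bounded, this atom contributes nothing in the limit.

Now let $q\notin V\cup A$, and choose a closed segment $J\subset G\setminus(V\cup A)$ with $q$ in its interior. For large $k$, the segment $J$ misses $A_k$, and the number $s$ of Lemma \ref{lem:tent} for $A_k$ converges to the corresponding number for $A$. Hence $q$ is one of the limits $q^\alpha$ if and only if it is an edge peak of $A$, and in that case the index $\alpha$ is unique. The masses then converge to $f_A(q)\,d(q,V)$, and $\varphi\circ j$ is continuous at $q$. Summing over the atoms proves the claim.
\end{proof}

\subsection{A Comparison Principle}\label{sec:comparison}

The measure $\mu_A$ mixes the heights of the peaks with the masses coming from the vertices, so it is not evident that $A$ can be recovered. We prove a stronger statement by a maximum principle.

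\begin{proposition}\label{prop:comparison}
Let $A,B\in C_n(G)$. If $\mu_A\le\mu_B$, and $f_A(x)\le f_B(x)$ for every leaf $x$, then $B\subset A$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:support}, the hypothesis implies that
\begin{equation}\label{eq:peaks}
 \text{every edge peak of $A$ is an edge peak of $B$.}
\end{equation}
Suppose that $B\not\subset A$. Then $\eta=\max(f_A-f_B)$ is positive. Let $Z$ be the compact set on which this maximum is attained. It contains no leaf and no point of $A$. Since both functions are $1$-Lipschitz, $Z$ has the following property.
\begin{enumerate}
\item[($*$)] If a segment starts in $Z$, and along it either $f_A$ increases with slope $1$ or $f_B$ decreases with slope $-1$, then the segment is contained in $Z$.
\end{enumerate}
Choose $z\in Z$ at which $f_A|_Z$ is largest. By ($*$), no direction at $z$ is ascending for $f_A$, so all directions are descending. We show that $\mu_A(\{z\})>\mu_B(\{z\})$, which contradicts the hypothesis.

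\medskip\noindent
\emph{Case 1: $z$ is a vertex.} It is not a leaf, and $s_z^1(A)=s_z^2(A)=0$ by (T1). Only the term $\nu_z$ can give mass to $z$. Hence
\[
 \mu_A(\{z\})=\rho_z(A)>\rho_z(B)\ge\mu_B(\{z\}).
\]

\medskip\noindent
\emph{Case 2: $z$ is not a vertex.} Then $z$ is an edge peak of $A$, and also of $B$ by \eqref{eq:peaks}. Since $f_A(z)>f_B(z)$, we have $\varepsilon_A(\{z\})>\varepsilon_B(\{z\})$. It is therefore enough to prove
\begin{equation}\label{eq:vertex}
 \nu_{v,A}(\{z\})\ge\nu_{v,B}(\{z\})
\end{equation}
for each $v\in V\setminus L$. We may assume that the right hand side is positive. After exchanging the two chosen edges at $v$ if necessary, we have $z=v+\sigma e_v^1$, where
\[
 \sigma=s_v^1(B)>0,\qquad \sigma+s_v^2(B)<\rho_v(B).
\]

By (T1), $f_B$ decreases with slope $-1$ from $z$ to $v$. Thus $v\in Z$ by ($*$), and so
\[
 f_A(v)=f_B(v)+\eta,\qquad f_A(z)=f_A(v)+\sigma,\qquad \rho_v(A)>\rho_v(B).
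\]
The point $z$ is an edge peak of $A$ and $0<\sigma<\rho_v(A)$. Hence (T2) gives
\begin{equation}\label{eq:s1}
 s_v^1(A)=\sigma=s_v^1(B).
\end{equation}

Next, $f_A$ increases with slope $1$ from $v$ to $p_v^2(A)$, so $p_v^2(A)\in Z$ by ($*$). The choice of $z$ gives
\[
 f_A(v)+s_v^2(A)=f_A\bigl(p_v^2(A)\bigr)\le f_A(z)=f_A(v)+\sigma .
\]
Therefore $s_v^2(A)\le\sigma<\rho_v(B)<\rho_v(A)$. If $s_v^2(A)>0$, then $p_v^2(A)$ is an edge peak of $A$ by (T2), and hence of $B$ by \eqref{eq:peaks}. Applying (T2) to $B$, we obtain $s_v^2(B)=s_v^2(A)$. Whether or not $s_v^2(A)$ vanishes, it follows that
\begin{equation}\label{eq:s2}
 s_v^2(A)\le s_v^2(B).
\end{equation}

By \eqref{eq:s1}, for both $A$ and $B$ the mass that $\nu_v$ gives to $z$ is
\[
 \max\{\rho_v-\sigma-s_v^2,\,0\}\cdot\frac{\sigma}{\sigma+s_v^2}.
\]
This expression is nondecreasing in $\rho_v$ and nonincreasing in $s_v^2$. Thus \eqref{eq:vertex} follows from $\rho_v(A)>\rho_v(B)$ and \eqref{eq:s2}.
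\end{proof}

\section{Embeddings}\label{sec:embeddings}

\subsection{Hyperspaces}

In this section we write $D=D_n(G)$. By \eqref{eq:count}, we may identify $\R^D$ with $\C^r\times\R^L$.

\begin{definition}
Define $\Psi:C_n(G)\to\C^r\times\R^L$ by
\[
 \Psi(A)=\left(\Bigl(\int j(x)^k\,d\mu_A(x)\Bigr)_{1\le k\le r},\ \bigl(f_A(x)\bigr)_{x\in L}\right).
\]
\end{definition}

\begin{theorem}\label{thm:embedding}
The map $\Psi:C_n(G)\to\R^{D}$ is an embedding, and $\Psi(G)=0$. Moreover, if $\Psi(B)=\lambda\Psi(A)$ for some $\lambda\ge1$, then $B\subset A$.
\end{theorem}

\begin{proof}
The map is continuous by Proposition \ref{prop:continuity}, and $\Psi(G)=0$ because $f_G=0$.

Suppose $\Psi(B)=\lambda\Psi(A)$ with $\lambda\ge1$. By Lemma \ref{lem:support}, the measures $j_*\mu_B$ and $\lambda j_*\mu_A$ on $S^1$ have at most $r$ atoms each. Their moments of orders $1,\dots,r$ agree, so they are equal by Lemma \ref{lem:caratheodory}. Since $j$ is injective, $\mu_B=\lambda\mu_A\ge\mu_A$. On the leaves we have $f_B=\lambda f_A\ge f_A$. Proposition \ref{prop:comparison} now gives $B\subset A$.

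Taking $\lambda=1$ and exchanging $A$ and $B$, we see that $\Psi$ is injective. As $C_n(G)$ is compact, $\Psi$ is an embedding.
\end{proof}

The matching lower bound is the easy half of the known formula \eqref{eq:D}. We include it because we need the position of the cell in \S\ref{sec:levels}.

\begin{lemma}\label{lem:cell}
There is a subspace $U\subset C_n(G)\setminus\{G\}$, homeomorphic to $\R^D$, whose closure contains $G$.
\end{lemma}

\begin{proof}
Choose a spanning tree of $G$. Fix pairwise disjoint closed segments as follows:
\begin{itemize}
\item one in the interior of each of the $b$ edges outside the tree,
\item $n-1$ in the interiors of edges of the tree, and
\item one ending at each of the $\ell$ leaves.
\end{itemize}
From each of the first $r$ segments, remove a nonempty open interval whose closure lies in the interior of the segment. From each of the last $\ell$ segments, remove a half-open interval that contains the leaf and ends in the interior of the segment.

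What remains is a closed set with exactly $n$ components. The $2r+\ell$ free end points range over a nonempty open convex subset of $\R^D$, and they parametrize these sets homeomorphically. As the removed intervals shrink, the sets converge to $G$.
\end{proof}

\begin{corollary}\label{cor:peano}
For a locally connected continuum $X$ and integers $n,N\ge1$, the following are equivalent.
\begin{enumerate}
\item $C_n(X)$ embeds in $\R^N$.
\item $\dim C_n(X)\le N$.
\item $X$ is a finite graph and $D_n(X)\le N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly 1 implies 2. If 2 holds, then $C(X)\subset C_n(X)$ is finite dimensional, so $X$ is a finite graph by Kelley's theorem \cite{Kelley}. Lemma \ref{lem:cell} then gives $D_n(X)\le N$. Finally, 3 implies 1 by Theorem \ref{thm:embedding}.
\end{proof}

\begin{example}
Let $X$ be a locally connected continuum. For every $n$, the space $C_n(X)$ embeds in $\R^{2n}$ exactly when $X$ is an arc or a circle. It embeds in $\R^{2n+1}$ exactly when $X$ is an arc, a circle, a simple triod, or a noose. In particular, $C_3([0,1])$ and $C_3(S^1)$ embed in $\R^6$.
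\end{example}

\begin{example}
Planarity plays no role. For the two Kuratowski graphs, $C(K_{3,3})$ embeds in $\R^8$ and $C(K_5)$ embeds in $\R^{12}$. These are the dimensions of the two hyperspaces.
\end{example}

\subsection{Whitney Levels}\label{sec:levels}

We say that $\omega:C_n(G)\to\R$ is \emph{strictly increasing} if $\omega(B)<\omega(A)$ whenever $B\subsetneq A$. A Whitney map for $C(G)$ is a continuous strictly increasing function that vanishes on one-point sets. Its level sets are the \emph{Whitney levels}. For general $n$, examples are obtained by restricting a Whitney map defined on all nonempty closed subsets of $G$.

\begin{theorem}\label{thm:levels}
Let $\omega:C_n(G)\to\R$ be continuous and strictly increasing.
\begin{enumerate}
\item Every level $\omega^{-1}(t)$ embeds in $S^{D-1}$.
\item If $G$ is not a circle, every level embeds in $\R^{D-1}$.
\item There is $t_0<\omega(G)$ such that $\dim\omega^{-1}(t)=D-1$ for all $t_0<t<\omega(G)$.
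\end{enumerate}
\end{theorem}

\begin{proof}
For $t\ge\omega(G)$, the level has at most one point, and there is nothing to prove. Let $t<\omega(G)$. The level does not contain $G$, so $\Psi$ does not vanish on it, and we obtain a continuous map
\[
 \Psi/|\Psi|:\omega^{-1}(t)\longrightarrow S^{D-1}.
\]
If $A$ and $B$ have the same image, then one of them contains the other by Theorem \ref{thm:embedding}. Since $\omega(A)=\omega(B)$, they are equal. The level is compact, so this proves 1.

For 2, it suffices to find a ray from the origin that the image of $\Psi$ meets only at $0$. If $G$ has a leaf, take a ray on which the corresponding coordinate is negative. If $G$ has no leaf, then $r\ge b\ge1$. By Lemma \ref{lem:threading}, there is a point $\zeta\in S^1$ outside the image of $j$. Suppose $\Psi(A)=c(\zeta,\zeta^2,\dots,\zeta^r)$ with $c>0$. Then $j_*\mu_A=c\delta_\zeta$ by Lemma \ref{lem:caratheodory}, which is impossible. Thus the ray through $(\zeta,\dots,\zeta^r)$ has the required property.

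For 3, let $U$ be the cell of Lemma \ref{lem:cell}, and let $t_0$ be the value of $\omega$ at some point of $U$. Then $t_0<\omega(G)$. For $t_0<t<\omega(G)$, the function $\omega$ takes values on $U$ both below and above $t$. Hence $U\cap\omega^{-1}(t)$ separates $U\cong\R^D$. A subset that separates $\R^D$ has dimension at least $D-1$ \cite[Theorem IV 4]{HW}. The opposite inequality follows from 1.
\end{proof}

\begin{remark}
The circle is a real exception in part 2, since the Whitney levels of $C(S^1)$ other than the top one are circles, while $D-1=1$.
\end{remark}

\appendix

\section{Trigonometric Moments}\label{sec:moments}

The following is the uniqueness part of Carath\'eodory's theorem \cite{Caratheodory}. Note that the total masses are not assumed to be equal.

\begin{lemma}\label{lem:caratheodory}
Let $\mu$ and $\mu'$ be finite positive measures on $S^1$, each supported on at most $r$ points. The zero measure is allowed. If
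\[
 \int z^k\,d\mu=\int z^k\,d\mu'\qquad(1\le k\le r),
\]
then $\mu=\mu'$.
\end{lemma}

\begin{proof}
The case $r=0$ is trivial. By symmetry, we may assume that $c=\mu(S^1)-\mu'(S^1)\ge0$. Let $\tau$ be the normalized Lebesgue measure on $S^1$. The measures $\mu$ and $\mu'+c\tau$ have the same moments of orders $0,\dots,r$. Since they are real, they agree on all trigonometric polynomials of degree at most $r$.

Apply this to
\[
 T(z)=\prod_{\zeta\in\supp\mu}|z-\zeta|^2,
\]
which is nonnegative and vanishes exactly on $\supp\mu$. We obtain
\[
 0=\int T\,d\mu=\int T\,d\mu'+c\int T\,d\tau .
\]
Hence $c=0$ and $\supp\mu'\subset\supp\mu$. The signed measure $\mu-\mu'$ is thus supported on at most $r$ points, and it annihilates $1,z,\dots,z^{r-1}$. It is zero by the Vandermonde determinant.
\end{proof}

\end{document}
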